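# Schur σ-groups of type (3,3) for p = 3, without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahlqvist and Pink proved that, for ten of the thirteen possible quotients $G/D_4(G)$, a strong Schur σ-group $G$ of type $(3,3)$ at $p=3$ is finite or open in a form of $\mathrm{PGL}_2$ over $\mathbb Q_3$. Their main step, that the Frattini subgroup is powerful, is a computer enumeration. We deduce it in one page from the fact that an element commutes with its cube. The proof treats the ten types at once and uses neither σ nor a bound on the number of relations.

## 1. Introduction

Subgroups are closed and homomorphisms are continuous. We write $[g,h]=g^{-1}h^{-1}gh$ and $[g,h,k]=[[g,h],k]$. For a pro-3 group $M$, let $M^3$ be the subgroup generated by cubes and $d(M)$ the minimal number of generators. The group $M$ is *powerful* if $[M,M]\subseteq M^3$, and *FAb* if every open subgroup has finite abelianization.

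For a finitely generated pro-3 group $G$, let $D_n=D_n(G)$ be the Zassenhaus filtration. Put $L_n=L_n(G)=D_n/D_{n+1}$, and let $\Phi=D_2$ be the Frattini subgroup. The free pro-3 group $F$ on $x,y$ satisfies [MRT]
$$\dim L_n(F)=2,\,1,\,4,\,3,\,6\qquad(n=1,\dots,5).\tag{1}$$

A *σ-group* is a pro-3 group with an automorphism σ such that $\sigma^2=1$. An element is *odd* if σ inverts it. Make $F$ a σ-group with $x,y$ odd. For odd $r_1,r_2\in F$, let $G_r$ be the quotient of $F$ by their normal closure.

We call $G_r$ a *weak Schur σ-group of type* $(3,3)$ if $r_1,r_2$ lie in $D_3(F)$ and are independent in $L_3(F)$. It is *strong* if it is also FAb. Every 3-class tower group of type $(3,3)$ of an imaginary quadratic field is strong, by [KV] and the finiteness of class numbers. All these groups satisfy
$$\dim L_1=2,\qquad \dim L_2=1,\qquad \dim L_3=2.\tag{2}$$

Define three quotients of $F/D_4(F)$ by the following relations:
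$$\begin{aligned}
E_3&:\quad x^3=y^3=1,\\
E_9&:\quad x^3=[x,y,y],\quad y^3=[y,x,x],\\
E_{13}&:\quad y^3=[x,y,y]=1.
\end{aligned}$$
Call $G$ *exceptional* if $G/D_4$ is isomorphic to one of them.

**Theorem.** *Let $G$ be a finitely generated pro-3 group satisfying* (2).

**(a)** *If $G$ is not exceptional, then $\Phi^3=D_4$, and $\Phi$ is powerful with $d(\Phi)=3$.*

**(b)** *If $G$ is FAb and not exceptional, then $G$ is finite or isomorphic to an open subgroup of $\mathcal G(\mathbb Q_3)$ for a form $\mathcal G$ of $\mathrm{PGL}_2$.*

**(c)** *The infinite non-exceptional weak Schur σ-groups of type $(3,3)$ form a closed set of measure zero in the Pink–Rubio probability space (recalled in §4).*

**(d)** *If $G$ is an exceptional weak Schur σ-group, then $\Phi$ is not powerful.*

**(e)** *There are exactly thirteen possibilities for $G/D_4$, and $E_i\cong\mathrm{SmallGroup}(243,i)$ for $i=3,9,13$.*

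By (e), the non-exceptional types are exactly the ten types of [AP]. They are labelled there by $i=2,4,5,6,7,8,14,15,17,18$.

### Previous work

Pink [P] proved the analogues of (b) and (c) for $p>3$. According to [L], an embedding in $\mathrm{GL}_2$ for $p>3$ also follows from 1975 work of Andozhskii.

For $p=3$ and weak Schur σ-groups, the theorem is due to Ahlqvist and Pink [AP, §§8–9], with (a) in the form "$\Phi$ is powerful and $d(\Phi)\le3$". Their main result, Proposition 9.2, consists of (b) and (c). They reduce powerfulness to a condition on a finite quotient, develop a recursive method to list all such quotients, and run it in GAP for each type.

Luo [L] has since used their theorem to prove that the 3-class tower is finite in the ten cases. I know of no other proof of their theorem.

### What is new

- One identity, Lemma 2, replaces the enumeration and the theory supporting it. It also explains why there are three exceptions: up to equivalence and scaling, there are three nonzero binary quadratic forms over $\mathbb F_3$.
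- Parts (a) and (b) now hold without σ and with any number of relations. Their whole proof is in §§2–3.
- Part (c) is proved directly. In [AP] it depends on the theorem that almost every weak Schur σ-group is strong [PR, Theorem 11.4], which we do not need.
- Part (d) and the count in (e) are proved by hand. Published tables are used only to attach library numbers to the three groups $E_i$.

The passage from (a) to (b) follows the idea of [P] and [AP, Proposition 5.1], and is proved in full below. No result of [AP] is used.

### Standard facts used

**(J) Jennings' theory** ([J]; [DDMS, Chapters 11–12]). Let $I$ be the augmentation ideal of $\mathbb F_3[[G]]$. Then $D_n=G\cap(1+I^n)$, and
$$[D_i,D_j]\subseteq D_{i+j},\qquad D_i^3\subseteq D_{3i},\qquad D_n=[D_{n-1},G]\,D_{\lceil n/3\rceil}^{\,3}\quad(n\ge2).$$
The map $g\mapsto g-1$ embeds $L_n$ in the degree $n$ part of the associative algebra $A=\bigoplus I^n/I^{n+1}$. It sends commutators to brackets $[a,b]=ab-ba$, and cubes to cubes.

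**(L) Lazard's theory** [DDMS, Chapters 3, 4, 8]. If $G$ has a powerful open subgroup $M$, then $G$ is a 3-adic Lie group. The indices $|M^{3^i}:M^{3^{i+1}}|$ are non-increasing, start at $3^{d(M)}$, and eventually equal $3^{\dim G}$. Thus $\dim G\le d(M)$. In case of equality, $M$ is uniform and hence torsion-free.

## 2. Proof of (a)

Let $G$ be any pro-3 group with a minimal generating pair $x,y$, and let $X,Y\in L_1$ be their classes. By (J), $L_2$ is spanned by $[X,Y]$, and $L_3$ is spanned by $[L_2,L_1]$ and the cubes of elements of $L_1$. Since $\Phi^3\subseteq D_6$, (J) also gives
$$L_4=[L_3,L_1],\qquad L_5=[L_4,L_1].\tag{3}$$

Adjoin central indeterminates $s,t$ to $A$ and put $v=sX+tY$. In characteristic 3 we have $[Y,X,X]=YX^2+XYX+X^2Y$. This gives Jacobson's formula
$$v^3=s^3X^3+s^2t\,[Y,X,X]+st^2\,[X,Y,Y]+t^3Y^3.\tag{4}$$
The four coefficients span $L_3$. So, applying linear forms coefficientwise, the map $\varphi\mapsto\varphi(v^3)$ identifies the dual $L_3^*$ with a space $\mathcal P$ of cubic forms in $\mathbb F_3[s,t]$.

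**Lemma 1.** *Assume* (2). *The plane $\mathcal P$, up to linear substitution in $s,t$, determines and is determined by $G/D_4$. The group $G$ is exceptional if and only if $\mathcal P=\langle sq,tq\rangle$ for some quadratic form $q$.*

*Proof.* By (1) and (2), $G/D_4$ is the quotient of $F/D_4(F)$ by a plane $R\subset L_3(F)$. This plane consists of the linear relations among the four coefficients in (4), and $\mathcal P$ is its annihilator. Changing the generators changes $\mathcal P$ by an invertible linear substitution, and every such substitution occurs. This proves the first assertion.

A nonzero binary quadratic form over $\mathbb F_3$ has distinct rational roots, is irreducible, or has a double root. Up to substitution and scaling it is therefore $st$, $s^2+t^2$ or $s^2$. Comparing coefficients with (4) gives:

| $q$ | $sq,\ tq$ | relations in $L_3$ | group |
|---|---|---|---|
| $st$ | $s^2t,\ st^2$ | $X^3=Y^3=0$ | $E_3$ |
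| $s^2+t^2$ | $s^3+st^2,\ s^2t+t^3$ | $X^3=[X,Y,Y],\ Y^3=[Y,X,X]$ | $E_9$ |
| $s^2$ | $s^3,\ s^2t$ | $Y^3=[X,Y,Y]=0$ | $E_{13}$ |

This proves the second assertion. ∎

The next lemma does not assume (2).

**Lemma 2.** *There is an injective linear map $\lambda\mapsto q_\lambda$ from $L_4^*$ to the binary quadratic forms such that*
$$\lambda([v^3,X])=-t\,q_\lambda,\qquad \lambda([v^3,Y])=s\,q_\lambda.$$
*In particular, $sq_\lambda$ and $tq_\lambda$ lie in $\mathcal P$.*

*Proof.* Since $v$ commutes with $v^3$,
$$s\,\lambda([v^3,X])+t\,\lambda([v^3,Y])=\lambda([v^3,v])=0.$$
As $s$ and $t$ are coprime, this gives a unique $q_\lambda$, depending linearly on λ. The two cubic forms in the statement are the elements of $\mathcal P$ attached to the linear forms $\lambda([\,\cdot\,,X])$ and $\lambda([\,\cdot\,,Y])$ on $L_3$. If $q_\lambda=0$, both linear forms vanish, so λ vanishes on $[L_3,L_1]=L_4$. ∎

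Now let $G$ satisfy (2) and be non-exceptional. A nonzero $\lambda\in L_4^*$ would give $\mathcal P=\langle sq_\lambda,tq_\lambda\rangle$, contrary to Lemma 1. Hence $L_4=0$, and (J) gives
$$D_4=D_5=[D_4,G]\,\Phi^3.$$
The image $M$ of $D_4$ in the pro-3 group $\bar G=G/\Phi^3$ thus satisfies $M=[M,\bar G]$, so it is trivial. Therefore
$$[\Phi,\Phi]\subseteq D_4=\Phi^3.$$
So $\Phi$ is powerful, and its Frattini quotient is $D_2/D_4$, of order $3^3$. ∎

## 3. Proof of (b)

Suppose $G$ is infinite. By (a) and (L), it is a 3-adic Lie group whose Lie algebra $\mathfrak g$ has dimension 1, 2 or 3.

A nonzero Lie algebra homomorphism $\mathfrak g\to\mathbb Q_3$ would integrate to an infinite abelian quotient of an open subgroup. Since $G$ is FAb, $\mathfrak g$ is therefore perfect. Lie algebras of dimension at most 2 are solvable, so $\mathfrak g$ is simple of dimension 3, that is, a form of $\mathfrak{sl}_2$. In particular $\dim G=d(\Phi)$, and $\Phi$ is torsion-free by (L).

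The group $\mathcal G=\operatorname{Aut}(\mathfrak g)$ is a form of $\mathrm{PGL}_2$. The differential of $\operatorname{Ad}\colon G\to\mathcal G(\mathbb Q_3)$ is the isomorphism $\operatorname{ad}\colon\mathfrak g\to\operatorname{Der}(\mathfrak g)$. So Ad has open image and finite kernel $K$.

If $K\not\subseteq\Phi$, then $G/K$ is procyclic because $d(G)=2$. This is impossible, since $\mathfrak g$ is not abelian. So $K$ is a finite subgroup of the torsion-free group $\Phi$, and $K=1$. ∎

## 4. Proof of (c)

We recall what we need of the definition of the Pink–Rubio space [PR, §§7–9].

- Its points are the σ-isomorphism classes of weak Schur σ-groups.
- Prescribing the σ-group $G/D_n(G)$ defines an open and closed set. These sets form a basis of the topology.
- On groups with $d(G)=2$, the measure is a constant multiple of the distribution of $G_r$ for independent Haar-random odd $r_1,r_2\in F$. Here Haar-random means uniformly distributed on the set $Q^-$ of odd elements in every finite σ-quotient $Q$ of $F$.

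**The set is closed.** Its conditions on $G/D_4$ are open and closed, so it suffices to show that finiteness is an open condition. A finite group has $D_n=D_{3n}$ for some $n$, and this equality depends only on $G/D_{3n}$. Conversely, it gives $D_n=[D_n,G]D_n^3$ by (J), and hence $D_n=1$.

**The set is null.** We use a first-moment count of the kind introduced for these groups by Boston and Wood [BW]. Write $\operatorname{Aut}_\sigma$ for the group of automorphisms commuting with σ.

**Lemma 3.** *Let $H$ be a finitely generated σ-group with $\operatorname{Aut}_\sigma(H)$ infinite. Then almost surely there is no σ-equivariant surjection $G_r\to H$.*

*Proof.* Put $Q=H/D_n(H)$. There are at most $|Q^-|^2$ equivariant surjections $F\to Q$. Each kills both $r_i$ with probability $|Q^-|^{-2}$. So the expected number of equivariant surjections $G_r\to Q$ is at most 1.

If there is one such surjection, there are at least $|\operatorname{Aut}_\sigma(Q)|$. This event therefore has probability at most $1/|\operatorname{Aut}_\sigma(Q)|$. The bound tends to 0 as $n\to\infty$, because distinct automorphisms of $H$ remain distinct on $Q$ for large $n$. ∎

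It remains to find countably many such $H$ so that every $G$ in (c) maps onto one of them. Put $\Gamma=G\rtimes\langle\sigma\rangle$. We construct a homomorphism ρ from Γ to a 3-adic Lie group Λ, with open image, and take $H=\rho(G)$.

*Case 1: $G$ is FAb.* Take $\Lambda=\mathcal G(\mathbb Q_3)$ and $\rho=\operatorname{Ad}$, which is injective on $G$ by §3. The involution σ fixes a nonzero vector of $\mathfrak g$, because $-1$ is not an automorphism of $\mathfrak g$. Exponentiating small multiples of this vector gives infinitely many σ-fixed elements of $G$. Conjugation by them gives distinct elements of $\operatorname{Aut}_\sigma(H)$.

*Case 2: $G$ is not FAb.* Choose an open subgroup $U\subseteq G$ with infinite abelianization. Passing to its core, we may assume $U$ is normal in Γ. Put
$$\Delta=\Gamma/U,\qquad V=U^{\mathrm{ab}}\otimes_{\mathbb Z_3}\mathbb Q_3\ne0,\qquad \Lambda=V\rtimes\Delta.$$
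Since $H^2(\Delta,V)=0$, the map $U\to V$ extends to a homomorphism $\rho\colon\Gamma\to\Lambda$ over Δ. Since $H^1(\langle\sigma\rangle,V)=0$, we may conjugate so that $\rho(\sigma)\in\Delta$.

The compact group $H$ contains the lattice $\rho(U)$ of $V$. It is therefore preserved by the automorphisms $(w,\delta)\mapsto(aw,\delta)$ of Λ for all $a\in\mathbb Z_3^\times$ close to 1. These fix $\rho(\sigma)$, so $\operatorname{Aut}_\sigma(H)$ is infinite.

*Countability.* There are two forms of $\mathfrak{sl}_2$ over $\mathbb Q_3$ and countably many pairs $(\Delta,V)$, so countably many Λ occur. Each is second countable and so has only countably many compact open subgroups $\rho(\Gamma)$. Finally, $\rho(\Gamma)$ determines the σ-group $H$ up to isomorphism: $H$ is its normal Sylow 3-subgroup, and $\langle\rho(\sigma)\rangle$ is a Sylow 2-subgroup, unique up to conjugacy. Lemma 3 now proves (c). ∎

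## 5. Proof of (d)

Let $G=G_r=F/N$ be exceptional, with $\mathcal P=\langle sq,tq\rangle$. Let $R\subset L_3(F)$ be the plane spanned by $r_1,r_2$.

Apply Lemma 2 to $F$. Since $\dim L_4(F)=3$, the map $\lambda\mapsto q_\lambda$ is bijective. A form λ kills $[R,L_1]$ exactly when $sq_\lambda,tq_\lambda\in\mathcal P$, that is, when $q_\lambda\in\mathbb F_3\,q$. Hence
$$\dim[R,L_1]=2,\qquad \dim L_4(G)\le1.$$

We next show that $\dim L_5(G)\ge2$. Let $N_0$ be the image of $N$ in the elementary abelian group $D_3(F)/D_6(F)$. Put $N_1=[N_0,F]$ and $N_2=[N_1,F]$. Then $N_2=[[R,L_1],L_1]$ has dimension at most 4.

The elements $r_1,r_2$ span $N_0/N_1$ and are independent modulo $D_4(F)$, so $N_0\cap L_5(F)\subseteq N_1$. The commutator map $N_0/N_1\times L_1\to N_1/N_2$ is bilinear and its image spans. Since σ acts as $-1$ on both factors, it acts trivially on $N_1/N_2$. But σ acts as $(-1)^5=-1$ on $L_5(F)$. Thus $N_0\cap L_5(F)=N_2$, and
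$$\dim L_5(G)=6-\dim N_2\ge2.$$

By (3), $L_4(G)$ is then nonzero, so it is a line $\mathbb F_3f$. Choose $e\in L_3(G)$ with $[e,X]=\alpha f$ and $[e,Y]=\beta f$, where $(\alpha,\beta)\ne(0,0)$.

If $\Phi$ were powerful, we would have $[D_3,D_2]\subseteq\Phi^3\subseteq D_6$. The Jacobi identity would then give
$$0=[e,[X,Y]]=\alpha[f,Y]-\beta[f,X].$$
But $[f,X]$ and $[f,Y]$ span $L_5(G)$ by (3), so they are independent. This is a contradiction. ∎

## 6. Proof of (e)

**The count.** Every plane $R\subset L_3(F)$ comes from a weak Schur σ-group: lift a basis to $g_1,g_2\in D_3(F)$ and take the odd elements $r_i=g_i\,\sigma(g_i)^{-1}$. By Lemma 1, the types therefore correspond to the orbits of $\mathrm{PGL}_2(\mathbb F_3)\cong S_4$ on the 130 planes of cubic forms.

| element of $S_4$ | number | action of a lift on cubic forms | invariant planes |
|---|---|---|---|
| identity | 1 | scalar | 130 |
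| transposition | 6 | eigenvalues $1,1,-1,-1$ | $2+4^2=18$ |
| double transposition | 3 | square equal to $-1$ | 10 (the lines of $\mathbb F_9^2$) |
| 3-cycle | 8 | unipotent, blocks of sizes 3 and 1 | 4 |
| 4-cycle | 6 | characteristic polynomial $(T^2+T-1)(T^2-T-1)$ | 2 |

By Burnside's lemma there are $(130+108+30+32+12)/24=13$ orbits.

**The label 13.** By [D], SmallGroup(243,13) is $\langle a,b,c\rangle\rtimes\langle d\rangle\cong C_3^3\rtimes C_9$, where $d$ acts by $a\mapsto ab^{-1}c$, $b\mapsto bc^{-1}$, $c\mapsto c$. It has $D_4=1$. It is generated by $x=d$ and $y=a$, which satisfy $y^3=[x,y,y]=1$. Comparing orders shows that it is $E_{13}$.

**The labels 3 and 9.** The groups $E_3$ and $E_9$ have order $3^5$, class 3 and abelianization $C_3\times C_3$. There are seven such groups, and they are distinguished by the kernels of the transfers to their four maximal subgroups [M]. Number 3 has kernel type $(0043)$ and number 9 has type $(2143)$. Here the $j$-th digit names the maximal subgroup that is the kernel of the $j$-th transfer, and 0 denotes a trivial transfer.

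The maximal subgroup $\langle x\rangle\Phi$ has derived subgroup $\langle[y,x,x]\rangle$. The transfer to it is given by
$$x\mapsto x^3[x,y,y],\qquad y\mapsto y^3.$$
In both $E_3$ and $E_9$ its kernel is $\langle y\rangle\Phi$. The same holds with $x$ and $y$ exchanged.

For the other two maximal subgroups, replace $x,y$ by $xy,xy^{-1}$. This substitutes $(s+t,s-t)$ for $(s,t)$.

- For $E_9$, the form $s^2+t^2$ only changes sign. The relations are unchanged, so the type is $(2143)$.
- For $E_3$, the form $st$ becomes $s^2-t^2$. The relations become $x^3[x,y,y]=y^3[y,x,x]=1$. Both transfers are trivial, so the type is $(0043)$. ∎
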